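\documentclass{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\LO}{\mathsf{LO}}
\newcommand{\LOCC}{\mathsf{LOCC}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ent}{\overline{\Gamma}{}^{*}}
\DeclareMathOperator{\tr}{Tr}

\title{\bf LOCC conversions of hypergraph-tensor states:\\
five monotones for three parties, undecidability in general}
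\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Hypergraph-tensor (HT) states are tensor products of GHZ states shared by arbitrary subsets of $D$ parties. Carrozza, Chevrier and Lionni proved that their convertibility under local operations amounts to divisibility of the GHZ dimensions, and left open the case where classical communication is allowed ($\LOCC$). We first show that, for $D=3$, five explicit monotones determine all $\LOCC$ conversion rates. They also decide single-copy convertibility when the dimensions are powers of a common integer. We then show that no algorithmic characterization of the rates exists for unrestricted $D$. To each non-degenerate integer polymatroid on $n$ elements we attach two products of qubit GHZ states on $2^{n+1}$ parties. The first converts into the second at rate one if the polymatroid is almost entropic. Otherwise, the fidelity at that rate decays exponentially, even under separable operations. By a theorem of Yashfe, it is therefore undecidable whether the rate between two HT states is at least one. For every fixed $D\geq 32$, finitely many additive monotones do not suffice, and stabilizer protocols are not optimal. Finally, single-copy convertibility is NP-hard, and contains the existence problem for finite projective planes.
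\end{abstract}

\section{Introduction and summary of our main results}

For two parties, the asymptotic theory of pure-state entanglement is governed by one number, the entanglement entropy. With three or more parties, even Bell pairs and GHZ states are inequivalent resources \cite{BPRST}. Their tensor products are therefore a natural first class of states on which to look for a multipartite theory. These \emph{hypergraph-tensor} (HT) states $\ket{\psi_\alpha}$ are labeled by a weight function $\alpha$, which gives the dimension $\alpha(B)$ of the GHZ state shared by each set of parties $B$.

Carrozza, Chevrier and Lionni used trace-invariants to determine the preorder induced on HT states by local operations ($\LO$): $\ket{\psi_\beta}$ can be mapped to $\ket{\psi_\alpha}$ if and only if $\alpha(B)$ divides $\beta(B)$ for every $B$ \cite[Sec.~5.2]{CCL}. For local operations and classical communication ($\LOCC$) they gave three sufficient conditions, and posed the full characterization as an open problem \cite[Sec.~5.3]{CCL}.

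The case of a single target hyperedge containing all parties has since been solved. Sun \cite{Sun} determined the rate at which global GHZ states can be distilled from any HT state. Shekhar and Elkouss \cite{SE} obtained the rate, the exact yield and a strong converse for networks of Bell pairs; see also Ishihara, Roga and Takeoka \cite{IRT}. The answer is a minimum over partitions of the parties. In the present article both the source and the target are HT states, and we ask:
\begin{enumerate}[label=(\roman*)]
\item\label{Q1} What is the $\LOCC$ preorder on tripartite HT states?
\item\label{Q2} Is there a criterion, comparable to divisibility or to the partition formula, that applies to any number of parties?
\end{enumerate}
Here is a summary of our answers.

\medskip

In \textbf{Sec.~\ref{sec:setting}} we fix notation and derive fidelity bounds from two known families of monotones. \textbf{Sec.~\ref{sec:three}} addresses question \ref{Q1}. Thm.~\ref{th:three} shows that five of these monotones give the rate between any two tripartite HT states. They also give the single-copy preorder when all weights are powers of one integer, hence for all stabilizer states of a given prime dimension. For other weights they are necessary, and sufficient up to a margin of ten bits. The monotones themselves are not new; the theorem is that the list is complete.

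\medskip

\textbf{Sec.~\ref{sec:codes}} contains the main technical result. We construct pairs of HT states whose conversion is equivalent to a classical coding problem. Turning a code into a protocol is routine (Prop.~\ref{prop:direct}). Prop.~\ref{prop:converse} goes the other way: it extracts classical random variables from an arbitrary separable operation, with errors controlled by the logarithm of its fidelity.

\medskip

\textbf{Sec.~\ref{sec:general}} answers question \ref{Q2} in the negative. Our main theorem, Thm.~\ref{th:main}, identifies the closure of the entropy region with a linear section of the set of asymptotically possible conversions. It follows that no algorithm decides whether the rate between two products of qubit GHZ states is at least one (Cor.~\ref{cor:undecidable}). For each $D\geq32$, no finite set of additive monotones is complete (Cor.~\ref{cor:finite}), and some optimal rates between stabilizer states require non-stabilizer operations (Cor.~\ref{cor:stab}). For one copy, convertibility is NP-hard, and specific instances are equivalent to the existence of projective planes (Cor.~\ref{cor:NP}).

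\medskip

Several ideas come from earlier work. The construction of Sec.~\ref{sec:codes} is modeled on the reduction from network coding to index coding of Effros, El Rouayheb and Langberg \cite{EEL}, and on the encoding of entropy functions into networks by Chan and Grant \cite{CG}. Running a classical code coherently, and erasing it by Fourier measurements, is due to Kobayashi \emph{et al.}~\cite{KLNR}. Comparing a protocol with its run on a product input is the method of Refs.~\cite{Sun,SE}. The undecidability and non-polyhedrality of the entropy region are theorems of Yashfe \cite{Yashfe} and Mat\'u\v{s} \cite{Matus}. Our contribution is the equivalence that transfers these classical results to entanglement transformations.

\section{Hypergraph-tensor states and their conversions}\label{sec:setting}

\subsection{States, operations and rates}

Logarithms are in base $2$, and $[n]=\{1,\dots,n\}$. Let $\cP_D=\{B\subset[D]:|B|\geq2\}$. A \emph{weight function} is a map $\alpha:\cP_D\to\mathbb{N}^*$. A \emph{labeling} is an element $y=(y_B)_B$ of $\cY_\alpha=\prod_B\Z_{\alpha(B)}$. Party $c$ holds the labels $y^c=(y_B)_{B\ni c}$, which index an orthonormal basis of a space of dimension $d_c(\alpha)=\prod_{B\ni c}\alpha(B)$. The associated HT state is
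\begin{equation}
\ket{\psi_\alpha}=|\cY_\alpha|^{-1/2}\sum_{y\in\cY_\alpha}\ket{y}\,,\qquad \ket y=\bigotimes_{c}\ket{y^c}\,.
\end{equation}
Tensor products of states correspond to pointwise products of weights, so $N$ copies of $\ket{\psi_\alpha}$ have weight $\alpha^N$.

We write $\beta\to\alpha$ when $\ket{\psi_\beta}$ can be converted into $\ket{\psi_\alpha}$ by $\LOCC$, exactly and with probability one. We will use the three protocols of Ref.~\cite[Sec.~5.3]{CCL}:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} If $\alpha\leq\beta$ pointwise, then $\beta\to\alpha$.
\item\label{P2} A GHZ state on $B$ converts into one of the same dimension on any $C\subset B$.
\item\label{P3} Two GHZ states of equal dimension on sets $B_1,B_2$ with a common party convert into one of that dimension on $B_1\cup B_2$.
\end{enumerate}

A channel $\Lambda$ is \emph{separable} if it has finitely many Kraus operators of product form, $L_k=\bigotimes_cL_{k,c}$ with $\sum_kL_k^\dagger L_k=\mathrm{id}$. Every $\LOCC$ channel is separable. The \emph{fidelity} of $\Lambda$ for the pair $(\beta,\alpha)$ is $f=\sum_k|\bra{\psi_\alpha}L_k\ket{\psi_\beta}|^2$.

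\begin{defi}
The \emph{exact rate} is $R(\beta,\alpha)=\sup\{M/N:\beta^N\to\alpha^M\}$. The \emph{relaxed rate} $R^*(\beta,\alpha)$ is the supremum of the limits of $M/N$ along sequences, with $N\to\infty$, of separable channels whose fidelities for $(\beta^N,\alpha^M)$ satisfy $\log f=o(N)$.
\end{defi}

We have $R\leq R^*$, and the usual $\LOCC$ rate with vanishing error lies between the two. At any rate above $R^*$, the fidelity decays exponentially.

\subsection{Fidelity bounds from partitions}

Given a partition $\zeta$ of $[D]$ with $\#\zeta\geq2$ blocks, let $|B|_\zeta$ be the number of blocks that meet $B$, and set
\begin{equation}
E_\zeta(\alpha)=\sum_{B:\,|B|_\zeta\geq2}\log\alpha(B)\,,\qquad T_\zeta(\alpha)=\sum_B(|B|_\zeta-1)\log\alpha(B)\,.
\end{equation}
We omit $\zeta$ when it is the partition into singletons, so that $E(\alpha)=\log|\cY_\alpha|$ and $T(\alpha)=\sum_c\log d_c(\alpha)-E(\alpha)$. The quantity $E_\zeta$ is the logarithmic geometric measure of entanglement \cite{WG}, and $T_\zeta$ is the total correlation used in Refs.~\cite{Sun,SE}. For a bipartition, both equal the entanglement entropy.

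The first lemma is a case of Finner's inequality \cite{Finner}, in the form used in Ref.~\cite{Sun}.

\begin{lem}\label{lem:overlap}
Every product vector $u=\bigotimes_cu_c$ satisfies $|\langle u|\psi_\alpha\rangle|^2\leq2^{-E(\alpha)}\|u\|^2$.
\end{lem}
\begin{proof}
We need $\sum_y\prod_c|\langle u_c|y^c\rangle|\leq\prod_c\|u_c\|$. Sum over one label at a time. Apply the Cauchy--Schwarz inequality to two of the parties holding it, and bound the factor of every other holder by its $\ell^2$ norm in that label.
\end{proof}

For a probability distribution $\nu$ and a non-negative function $Q$, put $\KL(\nu\|Q)=\sum\nu\log(\nu/Q)$. We repeatedly use Gibbs' inequality: $-\Ex\log Q(U|V)\geq H(U|V)$ for any conditional distribution $Q$.

\begin{lem}\label{lem:nu}
Let a separable channel have fidelity $f>0$ for $(\beta,\alpha)$, and put $\eta=-\log f$. For $y\in\cY_\alpha$, define
\begin{equation}
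P(k,y)=|\bra yL_k\ket{\psi_\beta}|^2\,,\qquad \pi_k=|\bra{\psi_\alpha}L_k\ket{\psi_\beta}|^2/f\,.
\end{equation}
Let $(K,Y)$ have the law $\nu(k,y)$ proportional to $\sqrt{\pi_kP(k,y)}$, and set $\varepsilon=\KL(\nu\|P)$ and $\Delta=E(\alpha)-H(Y|K)$. Then
\begin{equation}\label{eq:nu}
\varepsilon,\Delta\geq0\,,\qquad \varepsilon+\Delta\leq\eta\,,\qquad H(Y^c|K)\geq\log d_c(\alpha)-\Delta\quad\text{for all } c\,.
\end{equation}
\end{lem}
\begin{proof}
Since $\sum P\leq1$, we have $\varepsilon\geq0$, and clearly $\Delta\geq0$. Put $U(k,y)=\pi_k/|\cY_\alpha|$. By the triangle inequality,
\[
\sqrt f=\sum_k\sqrt{\pi_k}\,|\bra{\psi_\alpha}L_k\ket{\psi_\beta}|\leq\sum_{k,y}\sqrt{U(k,y)P(k,y)}=:\tau\,.
\]
As $\nu=\sqrt{UP}/\tau$, we get $\KL(\nu\|P)+\KL(\nu\|U)=-2\log\tau\leq\eta$. Gibbs' inequality gives $\KL(\nu\|U)\geq\Delta$. The last claim follows from $H(Y|K)\leq H(Y^c|K)+\log(|\cY_\alpha|/d_c(\alpha))$.
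\end{proof}

\begin{prop}\label{prop:monotones}
If a separable channel has fidelity $f>0$ for $(\beta,\alpha)$, then for every $\zeta$,
\begin{equation}
\log f\leq E_\zeta(\beta)-E_\zeta(\alpha)\,,\qquad (\#\zeta-1)\log f\leq T_\zeta(\beta)-T_\zeta(\alpha)\,.
\end{equation}
\end{prop}
\begin{proof}
Merging the parties in each block preserves separability. Up to local isometries and local factors, it turns HT states into HT states. We may thus take $\zeta$ to be the partition into singletons.

Let $\sigma$ be the uniform mixture of the product states $\ket x$, $x\in\cY_\beta$. Then $\ket{\psi_\beta}\bra{\psi_\beta}\leq2^{E(\beta)}\sigma$. The state $\Lambda(\sigma)$ is separable, so its overlap with $\ket{\psi_\alpha}$ is at most $2^{-E(\alpha)}$ by Lem.~\ref{lem:overlap}. This is the first bound.

Next, run the channel on the maximally mixed state and measure all labels. The outcome law is $Q(k,(y^c)_c)=\prod_c\|L_{k,c}^\dagger\ket{y^c}\|^2/d_c(\beta)$, under which the $y^c$ are independent given $k$. Lem.~\ref{lem:overlap} gives $P\leq2^{T(\beta)}Q$. By Gibbs' inequality and Lem.~\ref{lem:nu},
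\[
T(\beta)+\varepsilon\geq\KL(\nu\|Q)\geq\sum_cH(Y^c|K)-H(Y|K)\geq T(\alpha)-(D-1)\Delta\,.
\]
Since $\varepsilon+(D-1)\Delta\leq(D-1)\eta$, the second bound follows.
\end{proof}

\section{Characterization of the $\LOCC$ preorder for three parties}\label{sec:three}

Let $D=3$. Write $a_0=\log\alpha([3])$, and $a_c=\log\alpha([3]\setminus\{c\})$ for $c\in[3]$. The monotones of Prop.~\ref{prop:monotones} are then
\begin{equation}\label{eq:five}
\begin{gathered}
F_1=a_0+a_2+a_3\,,\qquad F_2=a_0+a_1+a_3\,,\qquad F_3=a_0+a_1+a_2\,,\\
F_4=E=a_0+a_1+a_2+a_3\,,\qquad F_5=T=2a_0+a_1+a_2+a_3\,.
\end{gathered}
\end{equation}

\begin{theo}\label{th:three}
Let $\alpha,\beta$ be tripartite weight functions.
\begin{enumerate}
\item If all their values are powers of one integer $p\geq2$, then
\[
\beta\to\alpha\qquad\Longleftrightarrow\qquad F_i(\beta)\geq F_i(\alpha)\quad\text{for } i=1,\dots,5\,.
\]
\item For arbitrary weights, these five inequalities are necessary. It is sufficient that $F_i(\beta)\geq F_i(\alpha)+10$ for every $i$ with $F_i(\alpha)>0$.
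\item For arbitrary weights with $\alpha\not\equiv1$,
\[
R(\beta,\alpha)=R^*(\beta,\alpha)=\min_{i:\,F_i(\alpha)>0}\frac{F_i(\beta)}{F_i(\alpha)}\,.
\]
\end{enumerate}
\end{theo}
\begin{proof}
Necessity in 1 and 2 is Prop.~\ref{prop:monotones} with $f=1$.

For sufficiency in 1, view both states as collections of $p$-dimensional GHZ states and Bell pairs. Let $\delta_0\in\Z$ be the number of GHZ states in the source minus that in the target. Define $\delta_c$ in the same way for Bell pairs of type $c$, meaning those that avoid party $c$. Put $s_c=\max(\delta_c,0)$ and $e_c=\max(-\delta_c,0)$.

The surplus Bell pairs can be arranged into
\[
\varphi=\min\Bigl(s_1+s_2,\ s_1+s_3,\ s_2+s_3,\ \Bigl\lfloor\frac{s_1+s_2+s_3}2\Bigr\rfloor\Bigr)
\]
disjoint couples of distinct types; this is the matching number of a complete tripartite graph. Fuse each couple into a GHZ state by \ref{P3}. Then, for each $c$, turn $e_c$ GHZ states into Bell pairs of type $c$ by \ref{P2}, and discard any excess. This yields the target provided that
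\begin{equation}\label{eq:budget}
\delta_0+\varphi-e_1-e_2-e_3\geq0\,.
\end{equation}
If $\varphi=s_1+s_2$, the left-hand side is $\delta_0+\delta_1+\delta_2+\min(\delta_3,0)$. It is non-negative by the inequalities for $F_3$ and $F_4$. The two other pair sums are symmetric.

In the remaining case, $\varphi$ is smaller than all three pair sums. No $s_c$ vanishes, because $s_3=0$, say, would give $\varphi=\min(s_1,s_2)$, which is then a pair sum. Hence $e_c=0$ and $s_c=\delta_c$ for all $c$. The inequality for $F_5$ reads $(\delta_1+\delta_2+\delta_3)/2\geq-\delta_0$, and Eq.~\eqref{eq:budget} follows since $\delta_0$ is an integer.

For 2, round $\beta$ down and $\alpha$ up to powers of $2$. Each $F_i$ changes by at most $5$ on each side, and $F_i(\alpha)$ stays zero if it was zero. Now apply 1 and \ref{P1}.

For 3, the lower bound on $R$ follows from 2 applied to $(\beta^N,\alpha^M)$ with $N$ large. The upper bound on $R^*$ follows from Prop.~\ref{prop:monotones}.
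\end{proof}

Every tripartite stabilizer state of $p$-dimensional qudits, with $p$ prime, is locally equivalent to an HT state whose weights are powers of $p$ \cite{BFG,LG}. Point 1 thus gives the $\LOCC$ preorder on these states, and shows that \ref{P1}--\ref{P3} generate it.

\begin{ex}
The hypothesis of point 1 cannot be dropped. Let $\beta([3])=3$, $\beta(\{1,2\})=2$, $\alpha([3])=2$ and $\alpha(\{1,2\})=3$, with all other weights equal to $1$. The five inequalities hold. Suppose that a product operator maps $\ket{\psi_\beta}$ to a non-zero multiple of $\ket{\psi_\alpha}$. Its factors at parties $1$ and $2$ are invertible, as both states have rank $6$ there. Contracting party $3$ with a vector always gives a matrix of even rank for $\ket{\psi_\beta}$, but can give rank $3$ for $\ket{\psi_\alpha}$. This is a contradiction.
\end{ex}

\begin{rem}
In the language of Ref.~\cite{CCL}, $F_1,F_2,F_3$ are given by purities, and $2F_4=-\log\tr_{\mathrm{PT}_3}$. The inequality for $F_5$ does not follow from order relations between trace-invariants. Indeed, every trace-invariant of the triangle of qubit Bell pairs is at most that of two qubit GHZ states \cite[Sec.~4.1]{CCL}, whereas $F_5$ takes the values $3$ and $4$ on them.
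\end{rem}

\section{Encoding classical codes into hypergraph-tensor states}\label{sec:codes}

\subsection{The construction}

\begin{defi}\label{def:pattern}
A \emph{decoding pattern} on $[n]$ is a finite family of pairs $S_j\subset S_j'\subset[n]$, indexed by $j\in J$. It comes with two distinguished indices, the \emph{anchors}, for which $S'_j=[n]$.

The associated system has $D=n+2+|J|$ parties: a \emph{hub} $0$, \emph{witnesses} $w_1,\dots,w_n,w_*$, and one \emph{receiver} for each $j\in J$. For $i\in[n]$, let
\[
A_i=\{0,w_i,w_*\}\cup\{j:i\in S_j\}\,,\qquad A'_i=\{0,w_i,w_*\}\cup\{j:i\in S'_j\}\,,
\]
and let $A_*=\{0\}\cup J$. Given positive integers $p_i,m,m_j,q_i$, define
\begin{equation}\label{eq:weights}
\beta(A_i)=p_i\,,\qquad\beta(A_*)=m\,,\qquad\beta(\{0,j\})=m_j\,,\qquad\alpha(A_i')=q_i\,,
\end{equation}
with all other weights equal to $1$. Finally, let $I_0$ consist of the witnesses and the two anchors. The \emph{excess} of the pair is
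\begin{equation}
\lambda=\sum_{c\in I_0}\bigl(\log d_c(\beta)-\log d_c(\alpha)\bigr)\,.
\end{equation}
\end{defi}

Informally, receiver $j$ starts with the labels in $S_j$ and must end with those in $S'_j$. The hub can help through a common channel $A_*$ and a private channel $\{0,j\}$. The parties in $I_0$ serve to force the protocol to be classical. A party whose entropy is conserved can essentially only act unitarily \cite{BPRST}, and each of $A_1,\dots,A_n,A_*$ contains two such parties when $\lambda=0$.

Throughout this section, $\cY=\cY_\alpha=\prod_i\Z_{q_i}$. For $S\subset[n]$ we write $y_S=(y_i)_{i\in S}$.

\subsection{From codes to protocols}

\begin{prop}\label{prop:direct}
Let $p_i=q_i$ for all $i$. Suppose that a set $\cC\subset\cY$ has the following properties:
\begin{enumerate}
\item $\cY$ is covered by $m$ translates of $\cC$;
\item for every $j$, the words of $\cC$ with a given restriction to $S_j$ have at most $m_j$ distinct restrictions to $S'_j$.
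\end{enumerate}
Then $\beta\to\alpha$.
\end{prop}
\begin{proof}
For $y\in\cY$, let $s(y)\in\Z_m$ be the index of a translate containing $y$. Property 2 holds for each translate. So there are maps $t_j:\cY\to\Z_{m_j}$ such that $y_{S'_j}$ is a function of $(y_{S_j},s(y),t_j(y))$.

Denote the labels of the $A_i$ by $y$, that of $A_*$ by $u$, and that of $\{0,j\}$ by $v_j$. The hub measures $u-s(y)$ and all $v_j-t_j(y)$, and announces the results. The holders of these labels subtract the announced values. For every outcome, the state is now the uniform superposition over $y\in\cY$ with $u=s(y)$ and $v_j=t_j(y)$.

Each receiver computes $y_{S'_j\setminus S_j}$ reversibly into a new register. All registers containing $u$ or some $v_j$ are then measured in the Fourier basis. This multiplies the term $y$ by a phase, which depends only on $y$ and the outcomes. The hub holds $y$ and removes that phase. The resulting state is $\ket{\psi_\alpha}$.
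\end{proof}

\subsection{From protocols to codes}

\begin{prop}\label{prop:converse}
Let $\beta,\alpha$ be as in Eq.~\eqref{eq:weights}, and let a separable channel have fidelity $2^{-\eta}$ for $(\beta,\alpha)$. Then there are finitely valued random variables $Z$ and $Y=(Y_1,\dots,Y_n)\in\cY$ such that
\begin{align}
H(Y|Z)&\geq\sum_i\log q_i-\log m-\eta\,,\label{eq:size}\\
H(Y_{S'_j}|Y_{S_j},Z)&\leq\log m_j+2\lambda+(2n+7)\eta\qquad\text{for all } j\in J\,.\label{eq:decode}
\end{align}
\end{prop}
\begin{proof}
Take $K,Y,\nu,P,\varepsilon,\Delta$ from Lem.~\ref{lem:nu}.

\paragraph{Step 1: a joint law for input and output labels.}
Let $x=(x_1,\dots,x_n,x_*)\in\cX$ collect the labels of $A_1,\dots,A_n,A_*$, and let $x^c\in\cX_c$ be the part held by $c$. Write
\[
\ket{\psi_\beta}=|\cX|^{-1/2}\sum_x\ket x\otimes\ket\Phi\,,
\]
where $\ket\Phi$ is the product of the Bell pairs on the edges $\{0,j\}$. Put
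\[
a(x,k,y)=\bra yL_k\bigl(\ket x\otimes\ket\Phi\bigr)\,,\qquad P_0=|a|^2/|\cX|\,,\qquad s(k,y)=\sum_x|a(x,k,y)|\,.
\]
The triangle inequality gives $P\leq s^2/|\cX|$, so $s>0$ on the support of $\nu$. Extend $\nu$ to a law $\mu$ of $(X,K,Y)$ by setting
\begin{equation}\label{eq:mu}
\mu(x|k,y)=|a(x,k,y)|/s(k,y)\,.
\end{equation}
Then $P_0(x,k,y)\geq\mu(x|k,y)^2P(k,y)$. Taking logarithms and averaging over $\mu$,
\begin{equation}\label{eq:key}
\KL(\mu\|P_0)\leq\varepsilon+\rho\,,\qquad\text{where}\quad\rho=H(X|K,Y)\,.
\end{equation}
From now on, all entropies and expectations refer to $\mu$.

\paragraph{Step 2: cutting Bell pairs.}
Let $I$ be a set of parties not containing the hub, and set $m_c=1$ if $c$ is a witness. Let $\Phi_I$ be obtained from $\ket\Phi\bra\Phi$ by replacing the Bell pair of each receiver in $I$ with the maximally mixed state of its two registers. Define
\[
Q_I(x,k,y)=|\cX|^{-1}\bra yL_k\bigl(\ket x\bra x\otimes\Phi_I\bigr)L_k^\dagger\ket y\,.
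\]
For positive operators $O,O'$, the expectation of $O\otimes O'$ in a Bell pair of dimension $d$ is $\tr(O^{\mathsf T}O')/d\leq\tr O\tr O'/d$. This is $d$ times its expectation in the maximally mixed state. Since $L_k^\dagger\ket y$ is a product vector, we can apply this to one receiver of $I$ at a time, with $O$ obtained by averaging over the other registers. We get $P_0\leq Q_I\prod_{c\in I}m_c$, and by Eq.~\eqref{eq:key},
\begin{equation}\label{eq:cut}
\KL(\mu\|Q_I)\leq\varepsilon+\rho+\sum_{c\in I}\log m_c\,.
\end{equation}

The input $\ket x\bra x\otimes\Phi_I$ is a product over the individual parties of $I$ and the block of all other parties. Hence
\begin{equation}\label{eq:factor}
Q_I(x,k,y)=|\cX|^{-1}\,W(k,y|x)\prod_{c\in I}W_c(k,y^c|x^c)\,,
\end{equation}
where
\[
W_c(k,y^c|x^c)=\bra{y^c}L_{k,c}\bigl(\ket{x^c}\bra{x^c}\otimes\mathrm{id}/m_c\bigr)L_{k,c}^\dagger\ket{y^c}\,,
\]
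and $W$ is the corresponding factor for the remaining block. That block contains the hub, so it holds all of $x$ and $y$. As the channel preserves the trace, $W\prod_cW_c$ sums to one over $k$ and over all output labels, consistent or not. This remains true when the inputs $x^c$ are replaced by labels unrelated to $x$.

\paragraph{Step 3: one receiver.}
Take $I=\{j\}$. By Eq.~\eqref{eq:factor}, $Q_I$ is the restriction to consistent outputs of a probability distribution with the following property. Given $(x,k)$, the output of $j$ is independent of the other outputs, and its law depends only on $(x^j,k)$. Gibbs' inequality gives
\[
-\Ex\log Q_I\geq H(X,K)+H(Y|X,K)+H(Y^j|X^j,K)\,.
\]
In other words, $\KL(\mu\|Q_I)\geq H(Y^j|X^j,K)$. With Eq.~\eqref{eq:cut}, this reads
\begin{equation}\label{eq:receiver}
H(Y_{S'_j}|X_{S_j},X_*,K)\leq\log m_j+\varepsilon+\rho\,.
\end{equation}

\paragraph{Step 4: the witnesses and anchors.}
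Take $I=I_0$, and feed each $c\in I_0$ an independent uniform label from $\cX_c$ in place of $x^c$. Call $Q'$ the resulting law of all inputs, all outputs and $k$. Given $k$, the input--output pairs of the different blocks are independent under $Q'$. On consistent labels, $Q'=Q_{I_0}/\prod_{c\in I_0}|\cX_c|$. Gibbs' inequality now gives
\[
-\Ex\log Q_{I_0}+\sum_{c\in I_0}\log|\cX_c|\geq H(K)+H(X,Y|K)+\sum_{c\in I_0}H(X^c,Y^c|K)\,.
\]
Since $d_c(\beta)=|\cX_c|\,m_c$, Eq.~\eqref{eq:cut} turns this into
\[
\sum_{c\in I_0}\bigl(H(X^c,Y^c|K)-\log d_c(\beta)\bigr)\leq\varepsilon+\rho\,.
\]
We have $|I_0|=n+3$. Using Eq.~\eqref{eq:nu}, we obtain
\begin{equation}\label{eq:tight}
\sum_{c\in I_0}H(X^c|Y^c,K)\leq\rho+\delta\,,\qquad\text{where}\quad\delta=\lambda+(n+3)\eta\,.
\end{equation}

We now bound the left-hand side from below. The witnesses $w_1,\dots,w_n$ contribute $\sigma=\sum_iH(X_i|Y_i,K)$. The witness $w_*$ contributes $H(X_{[n]}|Y,K)$. Each of the two anchors contributes at least $\sigma_*=H(X_*|Y,K)$. By subadditivity, $\rho\leq H(X_{[n]}|Y,K)+\sigma_*$, so the left-hand side is at least $\sigma+\sigma_*+\rho$. Therefore $\sigma+\sigma_*\leq\delta$. Subadditivity also gives $\rho\leq\sigma+\sigma_*$, and we conclude that
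\begin{equation}\label{eq:small}
\sigma\leq\delta\,,\qquad\rho\leq\delta\,.
\end{equation}

\paragraph{Step 5: conclusion.}
Put $Z=(K,X_*)$. Then $H(Y|Z)\geq H(Y|K)-\log m$, and Eq.~\eqref{eq:size} follows from $\Delta\leq\eta$. Moreover, by Eqs.~\eqref{eq:receiver} and \eqref{eq:small},
\[
H(Y_{S'_j}|Y_{S_j},Z)\leq H(Y_{S'_j}|X_{S_j},Z)+H(X_{S_j}|Y_{S_j},K)\leq\log m_j+\varepsilon+\rho+\sigma\leq\log m_j+\eta+2\delta\,.
\]
This is Eq.~\eqref{eq:decode}.
\end{proof}

\section{The $\LOCC$ preorder for an arbitrary number of parties}\label{sec:general}

\subsection{Single-copy conversions}

\begin{theo}\label{th:single}
Consider a decoding pattern in which both anchors have $|S_j|=r$. Let $q\geq2$, and take $p_i=q_i=q$, $m=q^{n-r}$ and $m_j=1$ in Eq.~\eqref{eq:weights}. The following statements are equivalent:
\begin{enumerate}
\item $\beta\to\alpha$;
\item some separable channel maps $\ket{\psi_\beta}$ to $\ket{\psi_\alpha}$;
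\item there is a set $\cC\subset\Z_q^n$ of size $q^r$ on which $y_{S_j}$ determines $y_{S'_j}$, for every $j\in J$.
\end{enumerate}
\end{theo}
\begin{proof}
Clearly 1 implies 2. Assume 2, and apply Prop.~\ref{prop:converse} with $\lambda=\eta=0$. By Eq.~\eqref{eq:size}, some value $z$ has $H(Y|Z=z)\geq r\log q$. Let $\cC$ be the support of $Y$ given $Z=z$, so that $|\cC|\geq q^r$. By Eq.~\eqref{eq:decode}, $y_{S_j}$ determines $y_{S'_j}$ on $\cC$. For an anchor, this gives $|\cC|\leq q^r$. Hence 3 holds.

Assume 3, and let $j$ be an anchor. Then $\cC$ projects bijectively onto the coordinates in $S_j$. Its $q^{n-r}$ translates by the vectors vanishing on $S_j$ thus cover $\Z_q^n$, and Prop.~\ref{prop:direct} gives 1.
\end{proof}

In algorithmic statements, an HT state is specified by listing its hyperedges of weight larger than $1$, together with their weights.

\begin{cor}\label{cor:NP}
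Deciding whether $\beta\to\alpha$ is NP-hard, even when all weights are powers of $2$. Moreover, for each $q\geq2$ there is an explicit pair of HT states for which $\beta\to\alpha$ holds if and only if a projective plane of order $q$ exists.
\end{cor}
\begin{proof}
Take a graph on $[n]$ with at least two edges. For each edge, introduce a receiver with $S_j$ equal to that edge and $S'_j=[n]$. Choose any two receivers as anchors. By Thm.~\ref{th:single} with $r=2$, we have $\beta\to\alpha$ exactly when there are maps $g_1,\dots,g_n$ from a set of size $q^2$ to $\Z_q$ such that $(g_i,g_{i'})$ is a bijection for every edge $\{i,i'\}$.

Let $q=2$. A pair of maps is bijective if and only if they split the four points into two halves in different ways. There are three such splittings, so the maps exist exactly when the graph is $3$-colorable. This is an NP-complete problem \cite{GJ}, and the reduction is polynomial.

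For the complete graph, the maps exist exactly when there are $n-2$ mutually orthogonal Latin squares of order $q$. For $n=q+1$, this is equivalent to the existence of a projective plane of order $q$ \cite{CD}.
\end{proof}

\begin{ex}
The complete graph on $n=4$ vertices gives pairs of states on $12$ parties, whose weights are $q$ and $q^2$ on hypergraphs independent of $q$. Two orthogonal Latin squares of order $q\geq2$ exist unless $q\in\{2,6\}$ \cite{CD}. The conversion is therefore possible for every $q\geq2$ except $2$ and $6$.
\end{ex}

\subsection{Conversion rates and the entropy region}

A \emph{polymatroid} on $[n]$ is a monotone submodular function $h$ on the subsets of $[n]$ with $h(\emptyset)=0$. It is \emph{entropic} if $h(S)=H(U_S)$ for some finitely valued random variables $U_1,\dots,U_n$, and \emph{almost entropic} if it is a limit of entropic polymatroids. The set $\Ent_n$ of almost entropic polymatroids is a closed convex cone \cite{ZY}. In particular, it contains all conditional entropy functions $S\mapsto H(U_S|Z)$.

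Write $h_i=h(\{i\})$, $t=\sum_ih_i$ and $b=t-h([n])$. We call $h$ \emph{non-degenerate} if $b>0$ and $h_i>0$ for all $i$.

\begin{defi}\label{def:h}
Let $h$ be a non-degenerate polymatroid with integer values. Consider the decoding pattern with the following receivers:
\begin{itemize}
\item $(S_j,S'_j)=(\emptyset,S)$, for each $S\subset[n]$ with $|S|\geq2$;
\item $(S_j,S'_j)=(S,[n])$, for each $S\subsetneq[n]$.
\end{itemize}
The pair $(\emptyset,[n])$ occurs once in each list, and these two receivers are the anchors. We denote by $\beta_h,\alpha_h$ the weights \eqref{eq:weights} with
\[
p_i=q_i=2^{h_i}\,,\qquad m=2^b\,,\qquad m_j=2^{h(S'_j)-h(S_j)}\,.
\]
\end{defi}

Both states are products of qubit GHZ states, and the exponents are linear in $h$. The number of parties is $D=n+2+(2^n-n-1)+(2^n-1)=2^{n+1}$.

\begin{theo}\label{th:main}
Let $h$ be a non-degenerate integer polymatroid on $[n]$.
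\begin{enumerate}
\item If $h\in\Ent_n$, then $R(\beta_h,\alpha_h)=R^*(\beta_h,\alpha_h)=1$.
\item If $h\notin\Ent_n$, then $R(\beta_h,\alpha_h)\leq R^*(\beta_h,\alpha_h)<1$.
\end{enumerate}
\end{theo}
\begin{proof}
Prop.~\ref{prop:monotones}, for the bipartition that isolates $w_1$, shows that $R^*\leq1$ in both cases.

\medskip

We first prove 2, by contraposition. If $R^*=1$, a diagonal argument gives separable channels for $(\beta_h^N,\alpha_h^M)$ with $N\to\infty$, $M/N\to1$ and $\eta=o(N)$. These pairs are of the form \eqref{eq:weights}. Their excess is $\lambda=4t(N-M)=o(N)$, because $w_1,\dots,w_n$ together, $w_*$, and each anchor contribute $t(N-M)$.

Apply Prop.~\ref{prop:converse}, and put $g(S)=H(Y_S|Z)/N$. Then $g\in\Ent_n$, and
\begin{align*}
g([n])&\geq h([n])-o(1)\,,\\
g(S)&\leq h(S)+o(1)\,,\\
g([n])-g(S)&\leq h([n])-h(S)+o(1)\,.
\end{align*}
The first line is Eq.~\eqref{eq:size}. The second is Eq.~\eqref{eq:decode} for the first list of receivers, or the bound $H(Y_i)\leq Mh_i$ when $S=\{i\}$. The third is Eq.~\eqref{eq:decode} for the second list. The first and third lines give $g(S)\geq h(S)-o(1)$. Hence $g\to h$, and $h\in\Ent_n$.

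\medskip

We now prove 1, using type classes as in Ref.~\cite{CY}. Fix $\epsilon>0$. Choose $U_1,\dots,U_n$ with rational joint probabilities, whose entropy function $h'$ is within $\epsilon$ of $h$ on every subset. Let $N$ be a large multiple of the common denominator.

For $S\subset[n]$, let $\cC_S$ be the set of sequences of length $N$ whose empirical distribution is the law of $U_S$. Then $\log|\cC_S|=Nh'(S)+O(\log N)$. For $S\subset S'$, the projection $\cC_{S'}\to\cC_S$ commutes with the permutations of the $N$ positions, which act transitively on both sets. All its fibers thus have size $|\cC_{S'}|/|\cC_S|$.

Identify $\cC_{\{i\}}$ with $\Z_{q_i}$, where $q_i=|\cC_{\{i\}}|$, and view $\cC=\cC_{[n]}$ as a subset of $\cY=\prod_i\Z_{q_i}$. Put
\[
p_i=q_i\,,\qquad m_j=\frac{|\cC_{S'_j}|}{|\cC_{S_j}|}\,,\qquad m=\Bigl\lceil\frac{|\cY|}{|\cC|}\bigl(1+\ln|\cY|\bigr)\Bigr\rceil\,.
\]
The expected number of points missed by $m$ independent uniform translates of $\cC$ is $|\cY|(1-|\cC|/|\cY|)^m<1$. So some $m$ translates cover $\cY$. By Prop.~\ref{prop:direct}, the weights $\beta',\alpha'$ defined by these parameters satisfy $\beta'\to\alpha'$. With $\kappa=\lceil(n+2)\epsilon N\rceil$ and $N$ large, we have pointwise
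\begin{equation}\label{eq:close}
\beta'\leq2^\kappa\beta_h^N\,,\qquad\alpha_h^N\leq2^\kappa\alpha'\,.
\end{equation}

It remains to supply the factors $2^\kappa$. Since $h$ is non-degenerate, every party shares with the hub a hyperedge of weight at least $2$ in $\beta_h$. By \ref{P1}--\ref{P3}, $D-1$ copies of $\ket{\psi_{\beta_h}}$ then yield a qubit GHZ state on any prescribed $B\in\cP_D$. Put $C=2(D-1)|\cP_D|$. Using Eq.~\eqref{eq:close} and \ref{P1},
\[
\beta_h^{N+C\kappa}\ \to\ 2^{2\kappa}\beta_h^N\ \to\ 2^\kappa\beta'\ \to\ 2^\kappa\alpha'\ \to\ \alpha_h^N\,.
\]
Letting $N\to\infty$ gives $R\geq1/(1+C(n+2)\epsilon)$, and $\epsilon$ is arbitrary.
\end{proof}

\subsection{Applications}

The first two corollaries hold, with the same proofs, for any notion of rate lying between $R$ and $R^*$. This includes the $\LOCC$ and separable rates with vanishing error.

\begin{cor}\label{cor:undecidable}
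No algorithm, given $D$ and two $D$-partite products of qubit GHZ states $\ket{\psi_\beta}$ and $\ket{\psi_\alpha}$, decides whether $R(\beta,\alpha)\geq1$.
\end{cor}
\begin{proof}
Yashfe proved that no algorithm decides, given $n$ and an integer vector $h\in\Z^{2^n}$, whether $h\in\Ent_n$ \cite[Thm.~1]{Yashfe}. We reduce that problem to ours.

If $h$ is not a polymatroid, the answer is no. Otherwise, elements with $h_i=0$ can be deleted without changing the answer. If $b=0$, then $h(S)\geq h([n])-h([n]\setminus S)\geq\sum_{i\in S}h_i$ for all $S$. In that case $h$ is additive, and is the entropy function of independent variables. In the remaining case $h$ is non-degenerate, and Thm.~\ref{th:main} shows that $h\in\Ent_n$ if and only if $R(\beta_h,\alpha_h)\geq1$.
\end{proof}

For fixed $D$, one could still hope for a finite list of monotones, as in Thm.~\ref{th:three}. Call a real function $F$ of the weights \emph{additive} if $F(\alpha\beta)=F(\alpha)+F(\beta)$. Examples are $E_\zeta$, $T_\zeta$, and the logarithm of any trace-invariant.

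\begin{cor}\label{cor:finite}
Let $D\geq32$. There is no finite family of additive functions $F_1,\dots,F_s$ such that, for all $D$-partite $\alpha$ and $\beta$,
\[
R(\beta,\alpha)\geq1\qquad\Longleftrightarrow\qquad F_i(\beta)\geq F_i(\alpha)\quad\text{for all } i\,.
\]
\end{cor}
\begin{proof}
Take $n=4$, and add $D-32$ parties that hold nothing. They do not affect the rates, since the hub can simulate them.

Suppose that such a family exists. Each $F_i(\beta_h)-F_i(\alpha_h)$ is a linear form in $h$. Let $\mathcal K$ be the polyhedral cone of polymatroids on which all these forms are non-negative. By Thm.~\ref{th:main} and homogeneity, $\mathcal K$ and $\Ent_4$ have the same non-degenerate rational points.

The cone $\Ent_4$ has non-empty interior in $\mathbb{R}^{15}$. Indeed, it contains the $15$ linearly independent functions $S\mapsto\mathbf 1[S\cap A\neq\emptyset]$, with $A\neq\emptyset$. Interior points of any cone of polymatroids are non-degenerate. A closed convex set with non-empty interior is the closure of its rational interior points. Applying this to $\Ent_4$, and then to $\mathcal K$, gives $\mathcal K=\Ent_4$. This contradicts the theorem of Mat\'u\v{s} that $\Ent_4$ is not polyhedral \cite{Matus}.
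\end{proof}

Finally, call an $\LOCC$ protocol on qubits a \emph{stabilizer protocol} if it only uses preparations of $\ket0$, Clifford gates and computational-basis measurements, with arbitrary classical control.

\begin{cor}\label{cor:stab}
For $D\geq32$, there are two products of qubit GHZ states with $R(\beta,\alpha)=1$, for which stabilizer protocols have rate strictly less than $1$. This holds even if they are only required to reach fidelity $2^{-o(N)}$.
\end{cor}
\begin{proof}
Ingleton's inequality is a linear inequality in four variables. It holds for the rank function of any four subspaces, but fails for some entropic polymatroids \cite{HRSV}. It therefore fails at some rational interior point of $\Ent_4$. After rescaling, this gives a non-degenerate integer polymatroid $h$ with $R(\beta_h,\alpha_h)=1$. We add idle parties if $D>32$.

Apply the proof of Prop.~\ref{prop:converse} to a stabilizer protocol, with one Kraus operator for each record $k$ of all outcomes. For fixed $k$, the arrays $(x,y)\mapsto a(x,k,y)$ and $y\mapsto\bra yL_k\ket{\psi_\beta}$ are contractions of stabilizer tensors, hence multiples of stabilizer states. Each therefore has constant modulus on an affine subspace over $\mathbb F_2$, and vanishes elsewhere \cite{DD}.

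By the definition of $\nu$ and Eq.~\eqref{eq:mu}, $(X,Y)$ is then uniform on an affine subspace given $K$. The same follows for $Y$ given $Z$. So $S\mapsto H(Y_S|Z)$ is an average of rank functions of subspaces, and satisfies Ingleton's inequality. If stabilizer protocols reached rate $1$, the proof of Thm.~\ref{th:main} would exhibit $h$ as a limit of positive multiples of such functions. This is a contradiction.
\end{proof}

Some questions are not settled by these results. We do not know the least $D$ for which finitely many additive monotones are insufficient; by Thm.~\ref{th:three} and Cor.~\ref{cor:finite}, it lies between $4$ and $32$. In Cor.~\ref{cor:undecidable}, the number of parties is part of the input and the threshold is exact. Undecidability for one fixed $D$, and the possibility of approximating rates to a prescribed accuracy, remain open. So does the exact single-copy preorder for three parties when the weights are not powers of a common integer.

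\end{document}
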